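\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}

\newcommand{\ep}{Erd\H{o}s-P\'osa}

\title{A short proof of the tight Erd\H{o}s-P\'osa bound\\ for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mousset, Noever, \v{S}kori\'c, and Weissenberger proved that if a graph has no
$k$ vertex-disjoint cycles of length at least $l$, then
$\mathcal O(kl+k\log k)$ vertices suffice to meet all such cycles. We give a
short proof of their theorem, which also lowers the term $6kl$ in their bound
to $2kl$. It rests on the observation that the edges of a graph with no cycle
length in $[l,2l-1]$ can be coloured so that a cycle is monochromatic exactly
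when its length is less than $l$. Once this is done, lengths play no further
role.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{transversal} of a family $\mathcal F$ of graphs in a graph $G$ is a set
of vertices meeting every copy of a member of $\mathcal F$ in $G$. The family
has the \emph{\ep{} property} with function $f$ if, for every $k$, each graph
has either $k$ vertex-disjoint such copies or a transversal with at most $f(k)$
vertices. The name comes from the following theorem of Erd\H{o}s and
P\'osa~\cite{EP}.

\begin{theorem*}
  The family of all cycles has the \ep{} property with a function
  $f(k)\in\mathcal O(k\log k)$.
\end{theorem*}

Our subject is the family $\mathcal F_l$ of all cycles of length at least $l$.
After work of Thomassen~\cite{Tho}, a function $f(l,k)\in\mathcal O(lk^2)$ for
this family was obtained by Birmel\'e, Bondy, and Reed~\cite{BBR}, and one in
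$\mathcal O(lk\log k)$ by Fiorini and Herinckx~\cite{FH}. Mousset, Noever,
\v{S}kori\'c, and Weissenberger~\cite{MNSW} then found the right order of
magnitude: for $k\ge2$, one can take
$f(l,k)=6kl+10k\log_2k+40k+10k\log_2\log_2k$. Later papers such
as~\cite{CJU,CDJ,JM} quote this result, and we know of no second proof. Here we
give a much shorter proof, of a slightly stronger statement.

\begin{theorem}\label{thm:main}
  Let $l\ge3$ and $k\ge1$ be integers. A graph without $k$ vertex-disjoint
  cycles of length at least $l$ has a transversal of $\mathcal F_l$ of size at
  most
  \[ f(l,k)=\begin{cases}
    2kl+10k\log_2k+40k+10k\log_2\log_2k&\text{if }k\ge2,\\
    0&\text{if }k=1.
  \end{cases}\]
\end{theorem}

Complete graphs and cubic graphs of large girth show that the order
$kl+k\log k$ cannot be improved; see~\cite{MNSW}. Better constants are known
for $k=2$, where Ma and Zu~\cite{MZ} proved that $3l/2+7/2$ vertices suffice
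and the conjectured value is $l$~\cite{BBR}.

We keep the outline of~\cite{MNSW}, which goes back to Simonovits~\cite{Sim}.
One deletes long cycles of length $\mathcal O(l)$ and takes a maximal subgraph
$H$ with degrees $2$ and $3$ and only long cycles. The transversal consists of
the vertices of degree $3$, the vertices at which a long cycle hangs off $H$,
and at most one vertex from each subdivided edge or cycle component of $H$. The
difficulty lies in choosing these last vertices. In~\cite{MNSW} this takes a
projection of cycles onto multigraphs in $H$, a parity lemma for these
projections, and the construction of a projection-preserving set, which in turn
needs the structure of a ball around a shortest cycle, an auxiliary graph, and
a case analysis of a cut vertex in it.

None of these steps is needed here. We colour the edges so that the long cycles
are exactly those with more than one colour (Lemma~\ref{lem:colour}). Then
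\emph{any} vertex at which a subdivided edge changes colour is a correct
choice, and this is true for every edge-colouring of every graph
(Lemma~\ref{lem:mixed}). To our knowledge these two lemmas are new, but their
proofs borrow from earlier work. The shortcut argument in
Lemma~\ref{lem:colour} appears in a paper of Cames van Batenburg, Joret, and
Ulmer~\cite{CJU}, who apply it to balls and then study the blocks of these
balls. Claim~\ref{claim:pendant} adapts an argument used in~\cite{FH,MNSW}.
Finally, Lemma~\ref{lem:mixed} extends the $\mathcal O(k\log k)$ bound of
Pontecorvi and Wollan~\cite{PW} for cycles meeting a prescribed set $S$, and
our colour changes are analogous to the vertices of $S$ that Bruhn, Joos, and
Schaudt~\cite{BJS}, building on~\cite{PW}, select on each subdivided edge.

\paragraph{Notation}
Graphs are finite and simple, while multigraphs may have loops and parallel
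edges. \emph{Disjoint} means vertex-disjoint, and \emph{maximal} refers to
inclusion. We write $|P|$ for the number of edges of a path or cycle $P$, and
$d_F$ for distance in a graph $F$. Edge-colourings need not be proper and may
use any number of colours. A path or cycle is \emph{monochromatic} if its edges
all have the same colour, and \emph{mixed} otherwise.

\paragraph{Tree-width}
Birmel\'e~\cite{Bir} proved that a graph with no cycle of length at least $l$
has tree-width at most $l-2$. Deleting a vertex lowers the tree-width by at
most one. So, as in~\cite{MNSW}, the graphs in Theorem~\ref{thm:main} have
tree-width at most $f(l,k)+l-2$.

\section{Proof of the main result}\label{sec:proof}

Apart from elementary facts about $2$-connected graphs, we quote only the
textbook lemma behind the original \ep{} theorem, which~\cite{MNSW} quotes as
well.

\begin{lemma}[{\cite{Sim}; see \cite[Lemma~2.3.1]{Die}}]\label{lem:cubic}
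  Put $s_1=1$ and $s_k=4k(\log_2k+\log_2\log_2k+4)$ for $k\ge2$. A cubic
  multigraph without $k$ disjoint cycles has fewer than $s_k$ vertices.
\end{lemma}

Fix $l\ge3$. The members of $\mathcal F_l$ are called \emph{long} and all other
cycles \emph{short}. We begin by trading lengths for colours.

\begin{lemma}\label{lem:colour}
  If every long cycle of a graph $G$ has length at least $2l$, then $G$ has an
  edge-colouring in which the mixed cycles are exactly the long cycles.
\end{lemma}

\begin{proof}
  A \emph{cluster} is a subgraph of $G$ that is maximal subject to being
  $2$-connected and having no long cycle. Every short cycle lies in a cluster.
  It suffices to show that distinct clusters have no common edge, for then we
  can give one colour to each cluster and a new colour to each remaining edge.

  Any two vertices of a cluster lie on a common cycle in it, so clusters have
  diameter less than $l/2$. Hence, if two clusters $A$ and $B$ share an edge,
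  then $F=A\cup B$ is $2$-connected and has diameter less than $l$. We show
  that $F$ has no long cycle, which gives $A=F=B$ by maximality.

  Suppose that $C$ is a shortest long cycle of $F$. Since $|C|\ge2l$, it has
  vertices $u,v$ with $d_C(u,v)=l>d_F(u,v)$. Cut a shortest $u$-$v$-path of $F$
  at its vertices on $C$. By the triangle inequality for $d_C$, some piece $P$,
  with ends $x$ and $y$, satisfies $|P|<d_C(x,y)$. Replacing a shortest
  $x$-$y$-arc of $C$ by $P$ gives a cycle of $F$ that is shorter than $C$ but
  longer than $|C|/2\ge l$, a contradiction.
\end{proof}

The second lemma does not mention lengths. Its proof is in
Section~\ref{sec:mixed}.

\begin{lemma}\label{lem:mixed}
  Let $k\ge1$. If an edge-coloured graph $G$ has no $k$ disjoint mixed cycles,
  then some set of at most $\frac52s_k+2k$ vertices meets all its mixed cycles.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
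  For $k=1$ the empty set is a transversal, so let $k\ge2$. Take a maximal
  collection of disjoint long cycles of length less than $2l$, say $j<k$ of
  them, and delete their vertices. The remaining graph has no $k-j$ disjoint
  long cycles and satisfies the hypothesis of Lemma~\ref{lem:colour}. Colour it
  accordingly and apply Lemma~\ref{lem:mixed} with $k-j$ in place of $k$.
  Together with the deleted vertices, we obtain a transversal of size at most
  \[ 2lj+2(k-j)+\tfrac52s_{k-j}\le 2kl+\tfrac52s_k=f(l,k). \qedhere \]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mixed}}\label{sec:mixed}

Among the subgraphs of $G$ in which all degrees are $2$ or $3$ and all cycles
are mixed, including the empty one, choose a maximal one, $H$. Write $V_i$ for
its set of vertices of degree $i$. A \emph{switch} is a vertex of $V_2$ whose
two edges in $H$ have different colours. We define two sets.
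\begin{enumerate}
  \item The set $Y$ consists of one arbitrary switch from each component of
    $H-V_3$ that contains a switch.
  \item The set $Z$ consists of those $z\in V_2$ for which some mixed cycle
    $C_z$ of $G$ meets $H$ exactly in $z$.
\end{enumerate}
We show that $V_3\cup Y\cup Z$ is as required. An \emph{ear} is a path in
$G-V_3$ with two distinct ends in $H$ and no inner vertex in $H$. It may be a
single edge of $H$.

\begin{claim}\label{claim:ear}
  Every ear is monochromatic, and its ends are joined in $H$ by a monochromatic
  path of the same colour.
\end{claim}

\begin{proof}
  This is trivial for an edge of $H$. For any other ear $P$, the graph
  $H\cup P$ is larger than $H$ and has all degrees $2$ or $3$, so it contains a
  monochromatic cycle. This cycle does not lie in $H$, and hence consists of
  $P$ and a path in $H$.
\end{proof}

\begin{claim}\label{claim:hit}
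  Every mixed cycle meets $V_3\cup Y\cup Z$.
\end{claim}

\begin{proof}
  Let $C$ be a mixed cycle avoiding $V_3\cup Z$. It meets $H$ by the maximality
  of $H$, and it does so at least twice because it avoids $Z$. Thus the
  vertices of $H$ cut $C$ into ears. Let $W$ be the set of vertices at which
  $C$ changes colour. Then $|W|\ge2$, and $W\subseteq V_2$ since ears are
  monochromatic.

  From any $w\in W$, follow $C$ in each direction up to the next vertex of $W$.
  This gives two monochromatic paths of different colours from $w$ to
  $W\setminus\{w\}$. By Claim~\ref{claim:ear}, applied to each of their ears,
  there are two such paths inside $H$. As $w$ has degree $2$ in $H$, we
  conclude:
  \begin{itemize}
    \item[$(*)$] every $w\in W$ is a switch, and each edge of $H$ at $w$ starts
      a monochromatic path in $H$ from $w$ to $W\setminus\{w\}$.
  \end{itemize}

  In particular, by the choice of $Y$, there is a path in $H-V_3$ from $W$ to
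  $Y$. Let $R$ be a shortest one, with ends $w\in W$ and $y\in Y$. If $w\ne y$,
  take a path $Q$ as in $(*)$ that starts with the first edge of $R$. All
  vertices of $R$ have degree $2$ in $H$, so $Q$ runs along $R$, and being
  monochromatic it cannot continue past the switch $y$. Therefore $Q$ ends on
  $R$, in a vertex of $W\setminus\{w\}$, contrary to the minimality of $R$. So
  $y=w$, and $C$ meets $Y$.
\end{proof}

\begin{claim}\label{claim:pendant}
  The cycles $C_z$ with $z\in Z$ are disjoint, and so $|Z|<k$.
\end{claim}

\begin{proof}
  Suppose that $C_z$ meets $C_{z'}$, where $z\ne z'$. Let $P$ be a path that
  follows $C_z$ from $z$ up to its first vertex $t$ on $C_{z'}$. Since
  $z\notin V(C_{z'})$ and $z'\notin V(C_z)$, we have $t\notin\{z,z'\}$. Each of
  the two $t$-$z'$-arcs of $C_{z'}$ extends $P$ to an ear. By
  Claim~\ref{claim:ear}, all edges of both arcs have the colour of the first
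  edge of $P$. But $C_{z'}$ is mixed.
\end{proof}

Now we count. Discarding the components of $H$ that are cycles and suppressing
the remaining vertices of degree $2$ gives a cubic multigraph on $V_3$. Its
cycles correspond to mixed cycles of $G$, so $|V_3|<s_k$ by
Lemma~\ref{lem:cubic}. Each component of $H-V_3$ is either a mixed cycle or a
path joined to $V_3$ by exactly two edges of $H$. There are fewer than $k$ of
the first kind and at most $\frac32|V_3|$ of the second. Consequently
\[ |V_3\cup Y\cup Z|\le|V_3|+\bigl(\tfrac32|V_3|+k\bigr)+k\le\tfrac52s_k+2k, \]
which proves Lemma~\ref{lem:mixed}. \qed

\section{Conclusions}

The proof uses $l$ only to delete the long cycles of length less than $2l$ and
to define a colouring. This explains why the terms $kl$ and $k\log k$ appear
separately in the bound. We end with two remarks.

\begin{itemize}
  \item \textbf{$S$-cycles:} Given $S\subseteq V(G)$, give every edge with an
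    end in $S$ a colour of its own, and all other edges one further colour. The
    mixed cycles are then the cycles meeting $S$, so Lemma~\ref{lem:mixed} also
    yields the $\mathcal O(k\log k)$ bound of~\cite{PW}. Bruhn, Joos, and
    Schaudt~\cite{BJS} conjectured the bound $\mathcal O(kl+k\log k)$ for the
    long cycles meeting $S$. Our argument handles each of the two constraints,
    but not both at once.

  \item \textbf{The coefficient of $kl$:} For $l\ge4$, join two vertices by
    internally disjoint paths of lengths $1$, $l-2$ and $l-2$. The only long
    cycle has length $2l-4$, and it is monochromatic whenever both short cycles
    are. So the factor $2$ in Lemma~\ref{lem:colour} is best possible. The
    complete graph $K_{kl-1}$ only forces a transversal of size $(k-1)l$, and
    one may ask whether $kl+\mathcal O(k\log k)$ vertices always suffice.
\end{itemize}

\end{document}
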